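\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\ep}{\epsilon}\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}\newcommand{\De}{\Delta}\newcommand{\Om}{\Omega}
\newcommand{\sub}{\subseteq}\newcommand{\sm}{\setminus}\newcommand{\ol}{\overline}
\newcommand{\cS}{\mathcal S}\newcommand{\cE}{\mathcal E}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cong}{Cong}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\im}{im}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
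\newtheorem{rem}[thm]{Remark}

\title{Congruences on endomorphism monoids of independence algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the congruences on the endomorphism monoid of an arbitrary independence algebra, of finite or infinite dimension. The finite-dimensional case answers a question of Ara\'ujo, Bentz and Gomes. Every non-universal congruence is obtained in a unique way from one that preserves rank, by means of an order-reversing map on cardinals and at most one further normal subgroup, and we determine the rank-preserving congruences for each type of algebra. As an application we list the congruences on the monoid of all linear transformations of an infinite-dimensional vector space over a division ring. These form a modular lattice, which over a field is well quasi-ordered exactly when the field is finite.

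\emph{Keywords}: Independence algebras; Endomorphism monoids; Linear monoids; Congruences; Well quasi-orders.

MSC: 20M20, 08A35, 08A30, 15A04.
\end{abstract}

\tableofcontents

\section{Introduction}

The monoid of all self-maps of a set and the monoid of all linear transformations of a vector space have much in common. Both are regular, in both the ideals form a chain indexed by rank, and many theorems about one have a counterpart for the other. Gould \cite{Gould} introduced independence algebras to account for this. They turned out to be essentially the $v^*$-algebras of the 1960s, which Urbanik had classified \cite{Urbanik}. Besides sets and vector spaces they include affine spaces and free group actions, as well as versions of these with constants or translations adjoined.

The congruences on the two prototypes were described by Mal'cev: for transformations of an arbitrary set in \cite{Malcev1952} (see \cite[Section 10.8]{CP}), and for finite matrices over a field in \cite{Malcev1953}. \v Sutov treated partial transformations \cite{Sutov}, which are the endomorphisms of a set with one constant. More recently, East and Ru\v skuc dealt with categories of finite sets and of finite-dimensional vector spaces in a common framework \cite{ERmemoir}, and Brookes dealt with the partial automorphisms of a free group action of finite rank \cite{Brookes}. Ara\'ujo, Bentz and Gomes studied congruences on direct products of transformation and matrix monoids, and asked for the extension of the theory to finite-dimensional independence algebras \cite[Section 8, Problem 8.10]{ABG}. To our knowledge this has remained open. In infinite dimension we know of no classification even for vector spaces, although their endomorphism semigroups have long been studied \cite{Gluskin}.

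This article solves the problem in all dimensions. Its starting point is the classification by East and Ru\v skuc of the congruences on infinite partition and partial Brauer monoids \cite{ER}. Developing an idea that goes back to Mal'cev, they attach to a congruence a \emph{reversal}: an order-reversing map on cardinals which records, rank by rank, how much two related elements may differ. They control it by reducing an arbitrary related pair to a pair of comparable idempotents. We use both devices. For sets and partitions, two related elements of large rank are nearly equal. For an independence algebra this fails: they may differ everywhere, by a scalar, a translation or a family of group elements. What remains true is that they nearly belong to a congruence that preserves rank. Accordingly, our reversals measure the distance from such a congruence.

The results are as follows.
\begin{itemize}
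\item Theorem \ref{thm:main} constructs all congruences from the rank-preserving ones, and Theorems \ref{thm:lin} and \ref{thm:un} list the latter. These are stated in Section \ref{sect:statement} and proved in Sections \ref{sect:stage1}--\ref{sect:tech}.
\item Section \ref{sect:V} specialises to a vector space $V$. Theorem \ref{thm:V} lists the congruences on $\End(V)$, and Theorem \ref{thm:lattice} concerns modularity and well quasi-orderedness of their lattice.
\end{itemize}
As in Mal'cev's theorems, normal subgroups of certain groups appear as parameters. For a group action of infinite dimension, so do certain systems of subsets of the group. We do not enumerate these further; Remark \ref{rem:lp} indicates how varied they are.

\section{Preliminaries}\label{sect:prelim}

Maps are written on the right and composed from left to right, as are relations. Intervals such as $[\xi,\zeta]$ consist of cardinals. We write $\De_B$ for the diagonal relation on a set $B$, and $\nabla$ for the universal congruence.

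\subsection{Independence algebras}

An \emph{independence algebra} is an algebra $A$ whose subalgebra operator $\langle\cdot\rangle$ has the exchange property, and in which every map from a basis into $A$ extends to an endomorphism. Values of constant term operations are regarded as constants, and subalgebras are non-empty. Every subalgebra $B$ has a dimension, its independent subsets extend to bases, and any map from a basis of $B$ into $A$ extends uniquely to a homomorphism \cite{Gould}. Hence there is a retraction $A\to B$, and every homomorphism $\al$ has a \emph{section}: a homomorphism $s$ on $\im\al$ with $s\al=\id$. There are three main types.
\begin{itemize}
\item \emph{Linear.} Here $A=V$ is a left vector space over a division ring $K$, with a subspace $W$, and the operations are $\sum\lambda_ix_i+w$ with $w\in W$. The endomorphisms are the linear maps fixing $W$ pointwise.
\item \emph{Affine.} The data are the same, but $\sum\lambda_i=1$ is required. The endomorphisms are the maps $\al\colon x\mapsto x\al_0+v$, where $v\in V$ and the \emph{linear part} $\al_0$ fixes $W$ pointwise.
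\item \emph{Unary.} A group $G$ acts on $A$ on the left, preserving a possibly empty set $C$ and acting freely on $A\sm C$. The operations are the elements of $G$ and the constants from $C$. The endomorphisms are the $G$-maps fixing $C$ pointwise.
\end{itemize}

\begin{thm}[Urbanik \cite{Urbanik}; see {\cite[Section 3]{ABK}}]
Up to term equivalence, an independence algebra of dimension at least $2$ is linear, affine or unary, or else it has dimension $2$ and is one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the exceptional algebra, which has four elements and has among its operations a fixed-point-free involution, whose orbits are represented by any basis;
\item a quasifield algebra, in which any two distinct elements form a basis.
\end{enumerate}
\end{thm}

If $A$ has dimension $1$ or is exceptional, then its unary term operations define an algebra of unary type with the same basis, and hence the same endomorphisms.

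If $A$ is a quasifield algebra, then $\End(A)$ consists of the $2$-transitive group $\Aut(A)$ and the constant maps. A congruence relating a unit to a constant map is universal. Any other congruence restricts to an $\Aut(A)$-invariant equivalence on the constant maps, and it is trivial if this restriction is. By $2$-transitivity, the remaining congruences correspond to the normal subgroups $N$ of $\Aut(A)$, the classes being the cosets of $N$ and the set of constant maps.

\emph{From now on, therefore, $A$ is linear, affine or unary.}

\subsection{Rank and shadows}

If $A$ has constants, let $o$ be one of them and let $X$ be a basis. Otherwise let $X\cup\{o\}$ be a basis, with $o\notin X$. In the linear and affine types we take $o=0$, so that $X$ is a linear basis of a complement of $W$. Put $\de=|X|$. If $\de=0$ then $\End(A)$ is a group, so we assume $\de\ge1$. A set is \emph{small} if it is finite or has size at most $\de$, and a subspace is small if it has a small basis.

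For $Y\sub X$ let $F_Y=\langle Y\cup\{o\}\rangle$, and let $F_\ka$ denote any $F_Y$ with $|Y|=\ka$. Each subalgebra is isomorphic to $F_\ka$ for a unique $\ka$, which we call its \emph{rank}. So the rank is the dimension, reduced by one if there are no constants. The rank of a homomorphism is that of its image, and $D_\ka$ is the set of endomorphisms of rank $\ka$. A subalgebra of rank $\ka$ lies in some $F_Y$ with $Y$ finite if $\ka$ is finite, and $|Y|=\ka$ otherwise.

For $Z\sub X$, let $\ep_Z$ be the endomorphism that fixes $o$ and $X\sm Z$ and sends $Z$ to $o$. Then $\ep_Z\ep_{Z'}=\ep_{Z\cup Z'}$.

We attach to each subalgebra $B$ a \emph{shadow} $\ol B$. In the linear and affine types $B$ is a coset of a subspace $B_0\supseteq W$, and $\ol B=B_0/W$. In the unary type $\ol B$ is the set of $G$-orbits in $B$, except that $C$, if non-empty, counts as a single point~$*$. Thus the rank of $B$ is $\dim\ol B$ or $|\ol B|-1$, respectively. A homomorphism $\al$ between subalgebras induces a map $\ol\al$ between their shadows, which is linear or fixes $*$, respectively. Every such map is induced by a homomorphism, and $\al$ is bijective if and only if $\ol\al$ is. Passing to shadows shows that
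\begin{equation}\label{eq:rank}
\rank(\al\ep_Z)=\rank\al\qquad\text{if $\rank\al$ is infinite and $|Z|<\rank\al$.}
\end{equation}

Let $\Lambda$ be the centre of $K^\times$; by a \emph{scalar} we always mean an element of $\Lambda$. We call $\al$ and $\be$ \emph{proportional} if $\ol\be=c\,\ol\al$ for a scalar $c$. In the unary type this is to mean $\ol\be=\ol\al$.

A congruence is \emph{rank-preserving} if related elements always have equal rank. Let $\pi$ be the largest such congruence, namely the join of them all. Proportionality is a rank-preserving congruence, and so is the Rees congruence of the ideal $D_0$. Hence
\begin{equation}\label{eq:pi}
(\al,\be)\in\pi\qquad\text{if $\al,\be$ are proportional or both have rank $0$.}
\end{equation}

\subsection{Congruences}

Let $\si$ be a congruence on $\End(A)$. For homomorphisms $\al,\be$ from a subalgebra $B$ to $A$, write $\al\sim\be$ if $(\rho\al,\rho\be)\in\si$ for a retraction $\rho\colon A\to B$. Put $R(\al,\be)=\{(b\al,b\be):b\in B\}$. A subalgebra $R$ of $A\times A$ is \emph{permitted} if $R(\al,\be)\sub R$ always implies $\al\sim\be$.

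\begin{lemma}\label{lem:perm}
We have $\al\sim\be$ if and only if $R(\al,\be)$ is permitted. In particular, $\sim$ does not depend on the retraction and is preserved by composition on either side. Permitted relations are closed under subalgebras, converses, non-empty composites and images under endomorphisms of $A$.
\end{lemma}

\begin{proof}
Suppose $\al,\be,\al',\be'$ are endomorphisms with $R(\al',\be')\sub R(\al,\be)$. Choosing preimages on a basis gives $\ga$ with $(\al',\be')=(\ga\al,\ga\be)$, which proves the first assertion. Likewise, if $R(\al,\be)\sub R\circ R'$, we can define $\ga$ on a basis so that $R(\al,\ga)\sub R$ and $R(\ga,\be)\sub R'$. If $R(\al,\be)$ lies in the image of $R$ under $\theta$, we can write $(\al,\be)=(\al'\theta,\be'\theta)$ with $R(\al',\be')\sub R$. The rest is clear.
\end{proof}

\begin{lemma}\label{lem:collapse}
Suppose $\emptyset\ne Y\sub X$ and $\id\sim\ep_Y$ on $F_Y$. Let $\al,\be$ be homomorphisms on a subalgebra $B$. Then $\al\sim\be$ in each of the following cases:
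\begin{enumerate}[label=\textup{(\roman*)}]
\item $\rank B\le|Y|$;
\item $\rank B$ is finite and $\rank\al,\rank\be\le|Y|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $B$ is isomorphic to a retract of $F_Y$, we may take $B=F_Y$. Homomorphisms that agree on $o$ are related, which suffices if $o$ is a constant. Otherwise, applying automorphisms shows that homomorphisms agreeing on any one element of the basis $Y\cup\{o\}$ are related. This basis has at least two elements, so $\al$ and $\be$ are related to a common third homomorphism.

(ii) By (i), applied to the images, $\al\sim\al\ep_X$ and $\be\sim\be\ep_X$. So we may assume that $\al,\be$ map into $F_\emptyset$, and by transitivity that they differ at only one element $b$ of a basis of $B$. Let $\chi$ send $b$ to some $y\in Y$ and agree with $\al$ on the other basis elements. Then $\al=\chi\al'$ and $\be=\chi\be'$ for homomorphisms $\al',\be'$ on $F_{\{y\}}$, and (i) applies.
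\end{proof}

For finite $n$, the set $N_n(\si)=\{g\in\Aut(F_n):\id\sim g\}$ is a normal subgroup of $\Aut(F_n)$. Any $N\unlhd\Aut(F_n)$ can be transported to a well-defined subgroup $N(B)\unlhd\Aut(B)$ for each $B$ of rank $n$. As in \cite{EMRT,ER}, this gives an equivalence on $D_n$:
\[
\nu_N=\{(\al,\al g):\al\in D_n,\ g\in N(\im\al)\}.
\]

\begin{lemma}\label{lem:nu}
Let $N\unlhd\Aut(F_n)$ with $n$ finite.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\tau$ is a rank-preserving congruence, then $\nu_N\circ\tau$ is an equivalence on $D_n$.
\item If $(\al,\be)\in\nu_N$ and $\ga,\theta\in\End(A)$, then $\ga\al\theta$ and $\ga\be\theta$ are $\nu_N$-related or both have rank less than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It is enough to show $\tau\circ\nu_N\sub\nu_N\circ\tau$. Let $\sim$ refer to $\tau$, let $\al\sim\be$ in $D_n$, and let $g\in N(\im\be)$. Take a retraction $\rho$ onto $\im\be$. Then $\al\rho\sim\be\sim\al$, so $\rho$ restricts to an isomorphism $j\colon\im\al\to\im\be$ with $\id\sim j$. Now $g'=jgj^{-1}\in N(\im\al)$ and $\al g'\sim\al g'j=\al\rho g\sim\be g$.

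(ii) Let $B=\im\al$ and $\be=\al g$. If $\im(\ga\al)=B$ and $\theta$ is injective on $B$, conjugate $g$ by $\theta$. Otherwise both ranks drop.
\end{proof}

\section{The classification theorems}\label{sect:statement}

\subsection{Statement of the main theorem}

Let $\eta\in[2,\de]$. Adapting \cite{ER}, a \emph{reversal with threshold $\eta$} is an order-reversing map $\Psi$ from $[0,\de]$ to the cardinals such that
\[
\Psi(\ka)=\max(\eta,\aleph_0)\ \text{ for }\ka<\eta,\qquad \Psi(\ka)\in\{1\}\cup[\aleph_0,\eta]\ \text{ for }\ka\ge\eta.
\]
A reversal takes finitely many values, and there is only one for each finite threshold. For a rank-preserving congruence $\tau$ define
\[
\tau^\Psi=\bigl\{(\al,\be):(\al\ep_Z,\be\ep_Z)\in\tau\text{ for some $Z\sub X$ with }|Z|<\Psi(\rank\al),\Psi(\rank\be)\bigr\}.
\]
We call $\tau$ \emph{$\Psi$-saturated} if the following hold whenever $\al\in\End(A)$ and $|Z|<\Psi(\rank\al)$:
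\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $(\al\rho,\al\ep_Z)\in\tau$ for each endomorphism $\rho$ that fixes $o$ and $X\sm Z$ and maps $Z$ into $F_\emptyset$;
\item if $(\al,\be)\in\pi$ and $(\al\ep_Z,\be\ep_Z)\in\tau$, then $(\al,\be)\in\tau$.
\end{enumerate}

\begin{thm}\label{thm:main}
The congruences on $\End(A)$ are $\nabla$ and the following:
\begin{enumerate}[label=\textup{(CT\arabic*)},start=0,leftmargin=14mm]
\item the rank-preserving congruences, which are listed in Theorems \ref{thm:lin} and \ref{thm:un};
\item $\tau^\Psi\cup(\nu_N\circ\tau)$, where $\Psi$ is the reversal with a finite threshold $n$, $\tau$ is $\Psi$-saturated, and $N\unlhd\Aut(F_n)$ satisfies $N\cap N_n(\pi)=N_n(\tau)$;
\item $\tau^\Psi$, where $\Psi$ is a reversal with an infinite threshold and $\tau$ is $\Psi$-saturated.
\end{enumerate}
A congruence $\si$ determines its type and its parameters; in particular $\tau=\si\cap\pi$.
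\end{thm}

For $n\ge2$, the group $N_n(\pi)$ consists of the automorphisms proportional to the identity (Lemma \ref{lem:fin}).

\begin{rem}
Suppose $\de$ is finite, so that (CT2) does not occur. Then $\tau$ is saturated for the threshold $n$ if and only if it contains every $\pi$-related pair of rank less than $n$. In that case $\tau^\Psi$ is obtained from $\tau$ by making the elements of rank less than $n$ into one class. This follows from Lemma \ref{lem:collapse}(ii), applied to $\tau^\Psi$.
\end{rem}

\subsection{Rank-preserving congruences: linear and affine types}

In the linear type, every reference to translations or to the groups $T$ and $T_\ka$ is to be ignored.

A \emph{level} is a pair $(P,T)$. Here $P$ is a non-empty set of small subspaces of $W$, closed under subspaces and finite sums. The group $T$ is either $V$ or an additive subgroup of $W$, and it contains every member of $P$. For homomorphisms with a common domain, put
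\[
\al\equiv\be\quad\Leftrightarrow\quad\im(\al_0-\be_0)\in P\ \text{ and }\ x\al-x\be\in T\text{ for all }x.
\]
Since linear parts fix $W$ pointwise, this is a rank-preserving congruence. The parameters of the next theorem are:
\begin{itemize}
\item for each $\ka\in[0,\de]$ a level $(P_\ka,T_\ka)$, with associated relation $\equiv_\ka$;
\item for each finite $m\in[1,\de]$ a normal subgroup $N_m\unlhd\Aut(F_m)$, whose group of shadows $H_m$ consists of scalars if $m\ge2$ (we regard $H_1$ as a normal subgroup of $K^\times$);
\item for each infinite $\ka\le\de$ a subgroup $H_\ka\le\Lambda$.
\end{itemize}
Write $\ka^-=\ka-1$ for finite $\ka\ge1$, and $\ka^-=\ka$ for infinite $\ka$. We require:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $P_\ka$, $T_\ka$ and $H_\ka$ are order-reversing in $\ka$, and if $\de$ is finite then $P_\de=\{0\}$ and $T_\de\sub W$;
\item $N_m$ contains every $g\in\Aut(F_m)$ with $g\equiv_m\id$, and if it contains the translation by $w\in W$ then $w\in T_m$;
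\item if $g\in N_m$ and $\ol g=\id$, then $g\equiv_{m-1}\id$;
\item if $H_\ka\ne1$, then $P_{\ka^-}$ contains all subspaces of $W$ of dimension at most $\ka$, and $T_{\ka^-}=V$.
\end{enumerate}
For $c\in\Lambda$, let $h_c$ be the automorphism fixing $W$ pointwise with $xh_c=cx$ for $x\in X$. For $\al\in D_\ka$, call $g$ \emph{allowed for $\al$} if $\ka=0$ and $g=\id$, or $1\le\ka<\aleph_0$ and $g\in N_\ka(\im\al)$, or $\ka\ge\aleph_0$ and $g=h_c$ with $c\in H_\ka$.

\begin{thm}\label{thm:lin}
If $A$ is linear or affine, the rank-preserving congruences on $\End(A)$ correspond bijectively to the parameters satisfying \textup{(L1)--(L4)}, by
\[
\tau=\bigcup_{\ka\in[0,\de]}\bigl\{(\al,\be)\in D_\ka\times D_\ka:\al g\equiv_\ka\be\text{ for some $g$ allowed for $\al$}\bigr\}.
\]
\end{thm}

Taking all parameters as large as possible gives $\pi$.

\begin{prop}\label{prop:sat}
Let $\Psi$ have threshold $\eta$. The congruence $\tau$ of Theorem \ref{thm:lin} is $\Psi$-saturated if and only if the following hold:
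\begin{enumerate}[label=\textup{(\roman*)}]
\item if $\Psi(\ka)\ne1$, then $P_\ka$ contains all subspaces of $W$ of dimension less than $\Psi(\ka)$, and $T_\ka=V$;
\item $P_\ka=P_0$ for $\ka<\eta$, while $H_1=K^\times$ and $H_\ka=\Lambda$ for $2\le\ka<\eta$.
\end{enumerate}
\end{prop}

\subsection{Rank-preserving congruences: unary type}

Let $\Om$ be the basis $X$ or $X\cup\{o\}$, and let $d=|\Om|$. A \emph{box} is a family $S=(S_y)_{y\in Y}$ of non-empty small subsets of $G$, where $Y\sub\Om$. We require $Y\ne\emptyset$ if $C=\emptyset$, and that all $S_y$ be singletons if $|Y|=d<\aleph_0$. A \emph{box system} is a set $\cS$ of boxes that contains all the trivial boxes $(\{1\})_{y\in Y}$ and is closed under:
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item coordinatewise non-empty subsets, products, inverses and conjugates $(h_y^{-1}S_yh_y)_{y\in Y}$;
\item passing to $\bigl(\bigcup_{yp=y'}S_y\bigr)_{y'\in Y'}$, for any map $p$ from a subset of $Y$ onto an index set $Y'\sub\Om$.
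\end{enumerate}

If $C=\emptyset$, every reference to the sets $E$ and $\cE_\lambda$ below is to be ignored. For $E\sub C\times C$ put $\widehat E=\De_C\cup\{(gc,gc'):g\in G,\ (c,c')\in E\}$. Borrowing a term from \cite{Roe}, a \emph{coarse structure} is a non-empty set of small subsets of $C\times C$ that contains, along with $E$ and $E'$, every small subset of $\widehat E\circ(\widehat{E'})^{-1}$. We consider order-reversing families $\cE=(\cE_\lambda)_{\lambda\in[0,d]}$ of coarse structures, with $\cE_d$ consisting of subsets of $\De_C$ if $d$ is finite, such that:
\begin{enumerate}[label=\textup{(U\arabic*)},start=3]
\item if $(S_y)_{y\in Y}\in\cS$, $Y_0\sub Y$, and $c_y\in C$ for $y\in Y\sm Y_0$, then
\[
\{(c_y,sc_y):y\in Y\sm Y_0,\ s\in S_y\}\in\cE_{|Y_0|}.
\]
\end{enumerate}

The \emph{profile} of a pair of endomorphisms with $\ol\al=\ol\be$ consists of the box $S$ on $Y=\Om\cap\im\al$ and the set $E$ given by
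\[
S_y=\{s\in G:(y,sy)\in R(\al,\be)\},\qquad E=\{(x\al,x\be):x\in\Om,\ x\al\in C\}.
\]
Let $\tau(\cS,\cE)$ be the set of such pairs with $S\in\cS$ and $E\in\cE_{|Y|}$. Finally, let $\nu$ be the set of pairs $(\al,\al g)$ with $\al\in D_0$ and $g$ any homomorphism on $\im\al$.

\begin{thm}\label{thm:un}
If $A$ is unary, the following is a list without repetitions of the rank-preserving congruences on $\End(A)$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tau=\tau(\cS,\cE)$, with $\cS$ and $\cE$ as above;
\item $\tau\cup(\nu\circ\tau)$, with $\tau$ as in \textup{(i)}, where $C=\emptyset$ and $\cS$ contains every one-coordinate box $(\{a\})$;
\item $\tau\cup(\nu\circ\tau)\cup(\nu_N\circ\tau)$, with $\tau$ as in \textup{(ii)}, where $F_1=\langle x,o\rangle$ and $N$ is a normal subgroup of $\Aut(F_1)\cong G\wr\mathrm{Sym}(2)$ such that
\begin{itemize}
\item $N\not\sub G\times G$, and $N\cap(G\times G)=\{(a,b):(\{a\},\{b\})\in\cS\}$;
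\item the one-coordinate box $(\{a,b\})$ lies in $\cS$ whenever $N$ contains the automorphism $x\mapsto ao$, $o\mapsto bx$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:finite}
For finite $d$ these parameters are groups and equivalences. For $m<d$, the structure $\cE_m$ consists of the finite subsets of a $G$-invariant equivalence $\theta_m$ on $C$. The singleton boxes of $\cS$ with $m$ coordinates form a subgroup $Q_m\le G^m$ that is normal in $G\wr\mathrm{Sym}(m)$. For $1\le m<d$ put
\[
M_m=\{s:(\{1,s\},\{1\},\dots,\{1\})\in\cS\}\unlhd G.
\]
By (U1), a box with $m$ coordinates lies in $\cS$ if and only if it is contained in a coset of $(M_m)^m$ in $Q_m$. The maps in (U2) delete or merge coordinates, which can be done one step at a time. So the conditions reduce to the following: $(M_m)^m\le Q_m$; $\theta_{m+1}\sub\theta_m$; and for $(g_1,\dots,g_{m+1})\in Q_{m+1}$ and $c\in C$,
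\[
(g_1,\dots,g_m)\in Q_m,\qquad g_m^{-1}g_{m+1}\in M_m,\qquad(c,g_{m+1}c)\in\theta_m,
\]
where the first two are omitted if $m=0$.
\end{rem}

\begin{rem}\label{rem:lp}
Let $G=(\mathbb R,+)$, $C=\emptyset$ and $d=\aleph_0$. For each real $p\ge1$, the boxes with $\sum_y\sup_{s\in S_y}|s|^p<\infty$ form a box system. The resulting congruences are distinct, yet they agree on all endomorphisms of finite rank.
\end{rem}

\subsection{Strategy of proof}

Section \ref{sect:stage1} shows that the listed relations are congruences and that they determine their parameters. Section \ref{sect:stage2} extracts parameters from an arbitrary congruence and shows that they reproduce it. This rests on two lemmas that compare the shadows of related elements. Their proofs, which use only Section \ref{sect:prelim} and the definitions and first lemma of Subsection \ref{subsect:eta}, are given in Section \ref{sect:tech}.

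\section{First stage of the proof: constructing congruences}\label{sect:stage1}

\subsection{Types (CT1) and (CT2)}

\begin{prop}\label{prop:Psi}
Let $\Psi$ have threshold $\eta$, and let $\tau$ be $\Psi$-saturated. Then $\tau^\Psi$ is a congruence, $\tau^\Psi\cap\pi=\tau$, and $\tau^\Psi$ determines $\eta$ and $\Psi$. Moreover, $\id\sim\ep_Y$ on $F_Y$ whenever $|Y|<\eta$.
\end{prop}

\begin{proof}
Let $Z$ witness $(\al,\be)\in\tau^\Psi$. If $\ka=\rank\al\ge\eta$, then either $Z=\emptyset$, or $\ka$ is infinite and $|Z|<\ka$. So \eqref{eq:rank} gives $\rank\be\ge\rank(\be\ep_Z)=\rank(\al\ep_Z)=\ka$, and symmetry gives equality. Thus the ranks of $\al$ and $\be$ are equal or both less than $\eta$, and $\Psi$ takes the same value $\xi$ on them.

Since $\xi$ is $1$ or infinite, transitivity follows by taking the union of two witnesses. Left compatibility holds because $\Psi$ is order-reversing.

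For right compatibility let $\ga\in\End(A)$. We may assume $Z\ne\emptyset$, so that $\xi$ is infinite. Choose $Z'$ with $|Z'|<\xi$ and $F_Z\ga\sub F_{Z'}$, and put $\ga'=\ga\ep_{Z'}$. Then $\ga'$ maps $F_Z$ into $F_\emptyset$, and it restricts to an automorphism of $F_\emptyset$. So $\ga'=\rho\ga'$ for some $\rho$ as in (S1), and
\[
\al\ga'=\al\rho\ga'\mathrel\tau\al\ep_Z\ga'\mathrel\tau\be\ep_Z\ga'\mathrel\tau\be\rho\ga'=\be\ga'.
\]
Hence $Z'$ witnesses $(\al\ga,\be\ga)\in\tau^\Psi$.

Condition (S2) gives $\tau^\Psi\cap\pi=\tau$. The last assertion of the proposition is witnessed by $Z=Y$, and with the first paragraph it identifies $\eta$. Finally, let $\ka\ge\eta$ be infinite, and let $Y,Y'\sub X$ be disjoint with $|Y|=\ka$ and $|Y'|\le\eta$. If $|Y'|<\Psi(\ka)$, then $\id\sim\ep_{Y'}$ on $F_{Y\cup Y'}$. If not, any proposed witness $Z$ omits some $y\in Y'$, and then $\ep_Z$ and $\ep_{Y'}\ep_Z$ have different ranks on $F_{\{y\}}$. This identifies $\Psi(\ka)$.
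\end{proof}

\begin{prop}
Each relation $\si$ in \textup{(CT1)} is a congruence that determines its parameters, and $\si\cap\pi=\tau$.
\end{prop}

\begin{proof}
The set $D_n$ is a union of $\tau^\Psi$-classes, and $\tau^\Psi$ agrees with $\tau$ on it. So $\si$ is an equivalence by Lemma \ref{lem:nu}(i). By Lemma \ref{lem:nu}(ii), compatibility need only be checked for a product $(\ga\al\theta,\ga\al g\theta)$ of ranks less than $n$, where $(\al,\al g)\in\nu_N$. The restrictions of $\theta$ and $g\theta$ to $\im(\ga\al)$ are related under $\tau^\Psi$, by Lemma \ref{lem:collapse}(ii) with $|Y|=n-1$. Hence the product lies in $\tau^\Psi$.

Suppose $(\al,\be)\in\pi$ and $(\al g,\be)\in\tau$ with $g\in N(\im\al)$. Then $(\al,\al g)\in\pi$, so the condition on $N$ gives $(\al,\al g)\in\tau$. Thus $\si\cap\pi=\tau$. The threshold is identified as before, and $N_n(\si)=N\cdot N_n(\tau)=N$.
\end{proof}

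\subsection{Linear and affine types}

Two homomorphisms with the same shadow, defined on a subalgebra of rank at most $\ka$, have linear parts differing by a map into $W$ of rank at most $\ka$. We record the consequence.

\begin{lemma}\label{lem:same}
If the conclusion of \textup{(L4)} holds for $\ka$, then any two homomorphisms with the same shadow on a subalgebra of rank at most $\ka$ are $\equiv_{\ka^-}$-related. \qed
\end{lemma}

We also write
\[
L(\al,\be)=\{x(\al_0-\be_0):x\al_0\in W\}.
\]
Since linear parts fix $W$ pointwise,
\begin{equation}\label{eq:L}
\al g\equiv_\ka\be\ \text{ for some homomorphism $g$}\quad\Rightarrow\quad L(\al,\be)\in P_\ka.
\end{equation}

\begin{prop}
The relation $\tau$ in Theorem \ref{thm:lin} is a congruence that determines its parameters.
\end{prop}

\begin{proof}
It is an equivalence, by Lemma \ref{lem:nu}(i) in finite ranks and by $h_ch_{c'}=h_{cc'}$ in infinite ranks. By (L1), multiples of $\equiv_\ka$-related pairs from $D_\ka$ lie in $\tau$. It remains to consider $(\phi,\psi)=(\ga\al\theta,\ga\al g\theta)$, where $\al\in D_\ka$ with $\ka\ge1$, and $g$ is allowed for $\al$.

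By Lemma \ref{lem:nu}(ii) we may assume that both ranks are at most $\ka^-$. They have a common value $k$, since $\ol g$ is a scalar unless $\ka=1$. If $\ol g=\id$, then $\phi\equiv_k\psi$, by (L3) or because $g=h_1$. Otherwise (L1) provides $g'$ allowed for $\phi$ with $\ol{\phi g'}=\ol\psi$. Applying Lemma \ref{lem:same} to $\theta g'$ and $g\theta$ on $\im(\ga\al)$ gives $\phi g'\equiv_k\psi$. So $\tau$ is a congruence.

By (L2) we have $N_m=N_m(\tau)$, and the $H_\ka$ can be read off from shadows. By \eqref{eq:L}, related pairs of rank $\ka$ have $L(\al,\be)\in P_\ka$. Conversely, consider $\equiv_\ka$-related pairs of retractions $F_{Y\cup Z}\to F_Y$ with $|Y|=\ka$. These realise as $L(\al,\be)$ every member of $P_\ka$ if $\de$ is infinite, and every one-dimensional member if $\ka<\de<\aleph_0$. So $\tau$ determines $P_\ka$.

For $w\in W$ and $\al\in D_\ka$, we have $(\al,\al+w)\in\tau$ if and only if $w\in T_\ka$, using (L2) when $1\le\ka<\aleph_0$. For infinite $\ka$ the same holds for all $w\in V$. For finite $\ka<\de$, we have $T_\ka=V$ if and only if $\tau$ relates elements of $D_\ka$ with different images. So $\tau$ determines $T_\ka$.
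\end{proof}

\subsection{Unary type}

For a box $S$ let $R_S=\De_C\cup\{(gy,gsy):g\in G,\ y\in Y,\ s\in S_y\}$. A pair with profile $(S,E)$ has $R(\al,\be)=R_S\cup\widehat E$.

\begin{prop}
The relations in Theorem \ref{thm:un} are congruences that determine their parameters.
\end{prop}

\begin{proof}
(i) Reversing a pair inverts its profile. If $(\al,\be)$ and $(\be,\ga)$ have profiles $(S,E)$ and $(S',E')$, then the profile of $(\al,\ga)$ is contained in $(SS',E\circ E')$. So $\tau$ is an equivalence. Left multiplication shrinks $R(\al,\be)$, and hence preserves $\tau$.

For right multiplication by $\theta$, let $Y_0=\{y\in Y:y\theta\notin C\}$. Write $y\theta=h_y(yp)$ with $h_y\in G$ and $yp\in\Om$ for $y\in Y_0$, and $y\theta=c_y$ otherwise. The new box arises by conjugating and applying (U2). The new set of constant pairs lies in $\widehat E\cup\widehat{E'}$, where $E'$ is the set in (U3), so it belongs to $\cE_{|Y_0|}\sub\cE_{|Y_0p|}$. Hence $\tau$ is a congruence.

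If $d$ is infinite, every box occurs in a profile with $E\sub\De_C$, and every non-empty small $E$ occurs with any trivial box. So $\tau$ determines $\cS$ and $\cE$. If $d$ is finite, the same holds for boxes with $\sum|S_y|\le d$, and for singletons $E$ when $|Y|<d$. By Remark \ref{rem:finite} these determine the rest.

(ii) The union of $\nu$ and the diagonal is a congruence. Since $\tau$-related maps have the same image and $\tau$ is right compatible, $\tau\circ\nu\sub\nu\circ\tau$. So the given relation is the join of two congruences. By the condition on $\cS$, its pairs with equal shadows are exactly those of $\tau$.

(iii) This relation is an equivalence by Lemma \ref{lem:nu}(i). Consider $(\ga\al\theta,\ga\al g\theta)$, where $B=\im\al$ has rank $1$ and $g\in N(B)$. If $\ol g=\id$ this pair lies in $\tau$, and if $\ga\al$ has rank $0$ it lies in $\nu$. If $\im(\ga\al)=B$ and $\theta$ is injective on $B$, it lies in $\nu_N$. In the remaining case $\theta$ identifies the two elements of some basis of $B$. Identifying that basis with $\{x,o\}$, we have $g\colon x\mapsto ao$, $o\mapsto bx$. The pair then has equal shadows and its box is conjugate to $(\{a,b\})$, so it lies in $\tau$.

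Thus we have a congruence $\si$. The condition on $N\cap(G\times G)$ shows that its pairs with equal shadows are those of $\tau$, and that $N_1(\si)=N$.
\end{proof}

\section{Second stage of the proof: the lists are complete}\label{sect:stage2}

Throughout this section and the next, $\si$ is an arbitrary congruence on $\End(A)$.

\subsection{The parameters $\eta$ and $\Psi$}\label{subsect:eta}

Say that $\si$ \emph{absorbs} $(\ka,\xi)$ if $\id\sim\ep_Z$ on $F_{Y\cup Z}$ for some, equivalently all, disjoint $Y,Z\sub X$ with $|Y|=\ka$ and $|Z|=\xi$. These are the counterparts of the pairs of idempotents used in \cite{ER}.

\begin{lemma}\label{lem:absorb}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\si$ absorbs $(\ka,\xi)$, then it absorbs $(\ka',\xi')$ for all $\ka'\le\ka$ and $\xi'\le\xi$.
\item Let $B'$ be a subalgebra of $B$, of rank $\ka$ and codimension $\xi$. If $\id\sim\psi$ on $B$ and $B\psi\sub B'$, then $\si$ absorbs $(\ka,\xi)$.
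\item If $\al\sim\be$ and $\rank\be<\rank\al=\ka$, then $\si$ absorbs $(0,\ka)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Restrict to a subalgebra.

(ii) We may take $B=F_{Y\cup Z}$ and $B'=F_Y$. Then $\ep_Z\sim\psi\ep_Z=\psi\sim\id$ on $B$.

(iii) Let $s$ be a section of $\al$, and $\rho$ a retraction onto $B=\im\al$. Then $\id\sim s\be\rho$ on $B$, and $s\be\rho$ has rank less than $\ka$. If $\ka$ is infinite, its image has codimension $\ka$, and we apply (ii) and (i). If $\ka$ is finite, (ii) and (i) show that $\si$ absorbs $(m,1)$ for every $m<\ka$, and we remove basis elements one at a time.
\end{proof}

If $\si$ absorbs $(0,\de)$, then $\si=\nabla$ by Lemma \ref{lem:collapse}(i). Assume this is not so, and let $\eta\in[1,\de]$ be least such that $(0,\eta)$ is not absorbed. By Lemma \ref{lem:absorb}(iii),
\begin{equation}\label{eq:eta}
\text{related maps have equal ranks, or both have rank less than $\eta$.}
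\end{equation}
In particular, $\si$ is rank-preserving if and only if $\eta=1$.

For infinite $\ka\ge\eta$, let $\Psi(\ka)$ be the least $\xi$ such that $(\ka,\xi)$ is not absorbed. By Lemma \ref{lem:absorb}(i), this is order-reversing in $\ka$ and at most $\eta$. If $(\ka,1)$ is absorbed then so is $(\ka,m)$ for all finite $m$, so $\Psi(\ka)$ is $1$ or infinite. Put $\Psi(\ka)=1$ for finite $\ka\ge\eta$, and $\Psi(\ka)=\max(\eta,\aleph_0)$ for $\ka<\eta$. If $\eta\ge2$, then $\Psi$ is a reversal with threshold $\eta$.

The next two lemmas are proved in Section \ref{sect:tech}. Both include the case $\eta=1$.

\begin{lemma}\label{lem:fin}
Let $\al\sim\be$ both have finite rank $m$, where $m=0$ or $m\ge\eta$. Let $s$ be a section of $\al$, and put $g=s\be$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $g$ is an isomorphism $\im\al\to\im\be$, with $\id\sim g$ and $\ol{\al g}=\ol\be$.
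\item The images of $\al$ and $\be$ have the same shadow, provided $m\ge\eta$.
\item The maps $\al$ and $\be$ are proportional, provided $m>\eta$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:inf}
If $(\al,\be)\in\si$ has infinite rank $\ka\ge\eta$, then $\al\ep_Z$ and $\be\ep_Z$ are proportional for some $Z\sub X$ with $|Z|<\Psi(\ka)$.
\end{lemma}

\subsection{Congruences with $\eta\ge2$: types (CT1) and (CT2)}

\begin{prop}
If $\eta\ge2$, then $\si$ is of type \textup{(CT1)} or \textup{(CT2)}.
\end{prop}

\begin{proof}
Put $\tau=\si\cap\pi$. We first claim that $\al\sim\al\rho$ whenever $\al\in D_\ka$, $|Z|<\Psi(\ka)$ and $\rho$ is as in (S1). For $\ka<\eta$, apply Lemma \ref{lem:collapse}(i) to $\im\al$, with $|Y|=\max(\ka,1)$. For $\ka\ge\eta$ we may assume $Z\ne\emptyset$. Then $\ka$ is infinite, and $\im\al\sub F_{Y\cup Z}$ for some $Y$ of size $\ka$ disjoint from $Z$. On this subalgebra $\id\sim\ep_Z$, so $\rho\sim\ep_Z\rho=\ep_Z\sim\id$. This proves the claim.

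Since $\ol\rho=\ol{\ep_Z}$, the claim and \eqref{eq:pi} give (S1). The case $\rho=\ep_Z$ gives (S2) and $\tau^\Psi\sub\si$.

Now let $(\al,\be)\in\si$. If both ranks are less than $\eta$, choose $Z$ with $|Z|<\max(\eta,\aleph_0)$ such that $F_Z$ contains both images. Then $\al\ep_Z$ and $\be\ep_Z$ have rank $0$, so $(\al,\be)\in\tau^\Psi$ by \eqref{eq:pi}. Otherwise both have the same rank $\ka\ge\eta$. Unless $\ka=\eta<\aleph_0$, Lemmas \ref{lem:fin}(iii) and \ref{lem:inf} again give $(\al,\be)\in\tau^\Psi$. In particular, $\si=\tau^\Psi$ if $\eta$ is infinite.

Finally let $\ka=\eta=n$ be finite, and put $N=N_n(\si)$. Clearly $N\cap N_n(\pi)=N_n(\tau)$ and $\nu_N\circ\tau\sub\si$. Take $g$ from Lemma \ref{lem:fin}, and compose it with a retraction onto $\im\al$ to obtain $g'$. By part (ii) of that lemma $\ol{g'}=\ol g$. So $g'\in N(\im\al)$ and $(\al g',\be)\in\tau$.
\end{proof}

\subsection{Congruences with $\eta=1$: linear and affine types}

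\begin{prop}
If $A$ is linear or affine and $\eta=1$, then $\si$ has the form given in Theorem \ref{thm:lin}.
\end{prop}

\begin{proof}
\emph{Step 1: the levels.} For a subalgebra $B$ and a subspace $L\le W$, put $R_{B,L}=\{(b,b+l):b\in B,\ l\in L\}$. Let $P_\ka$ consist of the small $L$ for which $R_{B,L}$ is permitted when $B$ has rank $\ka$. Let $T_\ka$ be the group of all $v\in V$ such that $\al\sim\al+v$ whenever $\rank\al\le\ka$. If $\de$ is finite, replace $P_\de$ by $\{0\}$ and $T_\de$ by $T_\de\cap W$. By Lemma \ref{lem:perm}, $P_\ka$ does not depend on $B$ and is closed under subspaces and finite sums. Its members lie in $T_\ka$, and both families are order-reversing.

Suppose $\id\sim\id+v$ on a subalgebra $B$ of rank $\ka$. Every map of rank at most $\ka$ factors through $B$. If $v\notin B_0$, any homomorphism on $B$ extends to an endomorphism whose linear part takes a prescribed value at $v$. Therefore
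\begin{equation}\label{eq:T}
v\in W\ \Rightarrow\ v\in T_\ka,\qquad\qquad v\notin B_0\ \Rightarrow\ T_\ka=V.
\end{equation}
It follows that $T_\ka\sub W$ or $T_\ka=V$, so $(P_\ka,T_\ka)$ is a level.

If $\al\equiv_\ka\be$ and $\rank\al\le\ka$, then $\al\sim\be$. Indeed, put $v=x\be-x\al$ for some $x$. Then $\al\sim\al+v$, and $R(\al+v,\be)\sub R_{B,L}$ with $B=\im(\al+v)$ and $L=\im(\al_0-\be_0)$.

\step{Step 2: if $\al\sim\be$ have rank $\ka$, there is an isomorphism $g\colon\im\al\to\im\be$ with $\id\sim g$ and $\al g\equiv_\ka\be$.}
Let $g=s\be$ for a section $s$ of $\al$, so that $\id\sim g$. Then $g$ is an isomorphism onto $B'=\im\be$, and $\ol{\al g}=\ol\be$. For finite $\ka$ this is Lemma \ref{lem:fin}(i). For infinite $\ka$ it holds because $\Psi(\ka)=1$, so that $\al,\be$ are proportional by Lemma \ref{lem:inf}.

The permitted relation $R(\al g,\be)$ is an affine subspace of $V\times V$ containing $R(s\al g,s\be)=\De_{B'}$. So it equals $R_{B',L}$, where $L=\im(\be-\al g)$ is a small subspace of $W$. If $\ka=\de<\aleph_0$, then $s=\al^{-1}$ and $L=0$. In every case $L\in P_\ka$, as required. By \eqref{eq:L}, we also obtain $L(\al,\be)\in P_\ka$.

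\step{Step 3: if $\id\sim g$ on a subalgebra $B$ of rank $\ka\ge1$, and $\ol g=\id$, then $g\equiv_{\ka^-}\id$.}
Regard $f=g_0-\id$ as a linear map $\ol B\to W$. Let $U\le\ol B$ have codimension $\ka^-$, and choose $\ga\in\End(A)$ with $\ol B\cap\ker\ol\ga=U$. On $B$ the maps $\ga\sim g\ga$ have rank $\ka^-$, so Step 2 gives $Uf=L(\ga,g\ga)\in P_{\ka^-}$. As $\ol B$ is a finite sum of such subspaces $U$, we get $\im f\in P_{\ka^-}$.

In the affine type, fix $b\in B$ and put $v=bg-b$, so that $g\equiv_{\ka^-}\id+v$. Choose a subalgebra $B'\sub B$ of rank $\ka^-$, with $v\notin B'_0$ unless $v\in W$. On $B'$ we have $\id\sim g\sim\id+v$ by Step 1. Hence $v\in T_{\ka^-}$ by \eqref{eq:T}.

\step{Step 4: if $\id\sim g\in\Aut(B)$, where $B$ has rank $\ka$ and $\ol g\ne\id$, then the conclusion of \textup{(L4)} holds.}
Either $\ka=1$, or $\ol g$ is a scalar by Lemmas \ref{lem:fin} and \ref{lem:inf}. So $\ol g-\id$ is invertible. Given a linear map $f\colon\ol B\to W$, let $u$ be an automorphism of $B$ with linear part $x\mapsto x+\ol xf$. The commutator $g^{-1}ugu^{-1}$ is related to $\id$ and has linear part $x\mapsto x+\ol x(\ol g^{\,-1}-\id)f$. By Step 3, $\im f\in P_{\ka^-}$. If instead $u$ is the translation by $v\in B_0\sm W$, the commutator is the translation by $vg_0-v\notin W$. By Step 3, $T_{\ka^-}=V$.

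\step{Step 5: the groups.} Put $N_m=N_m(\si)$. Its shadows are scalars for $m\ge2$, by Lemma \ref{lem:fin}(iii). For infinite $\ka$, let $H_\ka\le\Lambda$ be the group of shadows of the automorphisms of $F_\ka$ related to $\id$. Steps 1, 3 and 4 give (L2), (L3) and (L4).

Let $\ka\ge2$ and $1\ne c\in H_\ka$. Any subalgebra $B'$ of rank at most $\ka^-$ lies in one of rank $\ka$, which has an automorphism $g\sim\id$ with shadow $c$. By Lemma \ref{lem:same} and Step 1, $\id\sim g\sim h_c$ on $B'$. Taking $B'=F_k$ shows that the $H_\ka$ are order-reversing, which completes (L1). It also follows that the congruence $\tau$ with these parameters is contained in $\si$.

\step{Step 6: $\si\sub\tau$.} Let $\al\sim\be$ have rank $\ka$, put $B=\im\al$, and take $g$ from Step 2.

If $\ka$ is infinite, then $\ol g$ is a scalar $c$, and composing with a retraction onto $B$ shows that $c\in H_\ka$. We have $g\equiv_\ka h_c$ on $B$, by Step 3 if $c=1$ and by Lemma \ref{lem:same} otherwise. So $(\al,\be)\in\tau$.

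If $\ka$ is finite, then $\im\be=B+v$ for some $v$, by Lemma \ref{lem:fin}(ii) or because $\ka=0$. Suppose $v\notin B_0$, and write $g=g'+v$ with $g'\in\Aut(B)$. Composing $\id\sim g$ with a retraction onto $B$ whose linear part kills $v$ gives $\id\sim g'$. Hence $\id\sim\id+v$ on $B$, so $T_\ka=V$ by \eqref{eq:T}, and we may replace $g$ by $g'$. Thus we may assume $g\in\Aut(B)$. For $\ka\ge1$ it is then allowed for $\al$. For $\ka=0$ it is a translation by an element of $W$, and $g\equiv_0\id$ by \eqref{eq:T}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sat}]
Suppose $\tau$ is $\Psi$-saturated. If $\Psi(\ka)\ne1$ and $v\in V$, then translation by $v$ is undone by a suitable $\ep_Z$ with $Z$ finite whenever $v$ lies in the span of $X$. By (S2) such $v$ belong to $T_\ka$, so $T_\ka=V$.

For $\ka<\eta$, all automorphisms of $F_\ka$ are related under $\tau^\Psi$, by Proposition \ref{prop:Psi} and Lemma \ref{lem:collapse}(i). As $\tau=\tau^\Psi\cap\pi$, the group $H_\ka$ is the same for $\tau$ as for $\pi$. If $L\in P_0$ and $|Z|=\ka<\eta$, then $\ep_Z$ maps $R_{F_Z,L}$ into $R_{F_\emptyset,L}$, so (S2) gives $L\in P_\ka$. This proves (ii).

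Let $Y,Z$ be disjoint, with either $|Y|=\ka\ge\eta$ and $|Z|<\Psi(\ka)$, or $Y=\emptyset$ and $|Z|<\eta$. Apply (S1) to a retraction onto $F_{Y\cup Z}$. By \eqref{eq:L}, the span of $Z\rho$ lies in $P_{|Y|}$. Together with (ii) and closure under finite sums, this proves (i).

Conversely, assume (i) and (ii). In checking saturation we may assume $Z\ne\emptyset$, so that all the relevant groups $T_k$ equal $V$. The linear parts of $\al\rho$ and $\al\ep_Z$ differ by a map into the span of $Z\rho$, so (i) gives (S1).

Let $\al,\be$ be as in (S2), of rank $\ka$. If $\ka\ge\eta$, then $\ka$ is infinite and $\ol\be=c\,\ol\al$. By \eqref{eq:rank} we have $c\in H_\ka$ and $\al h_c\ep_Z=\al\ep_Zh_c\equiv_\ka\be\ep_Z$. The map $(\al h_c)_0-\be_0$ takes values in $W$, which $\ep_Z$ fixes, so $\al h_c\equiv_\ka\be$.

If $\ka<\eta$, then (ii) provides $g$ allowed for $\al$ with $\ol{\al g}=\ol\be$. The image of $(\al g)_0-\be_0$ is the sum of $L(\al,\be)$ and a subspace of $W$ of dimension at most $\ka$. Now $L(\al,\be)\sub L(\al\ep_Z,\be\ep_Z)\in P_0=P_\ka$ by \eqref{eq:L}, and $\ka<\Psi(\ka)$. Hence $\al g\equiv_\ka\be$.
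\end{proof}

\subsection{Congruences with $\eta=1$: unary type}

\begin{prop}
If $A$ is unary and $\eta=1$, then $\si$ is listed in Theorem \ref{thm:un}.
\end{prop}

\begin{proof}
Let $\cS$ consist of the boxes $S$ with $R_S$ permitted. Let $\cE_\lambda$ consist of the small sets $E$ for which $\De_{\langle Y\rangle}\cup\widehat E$ is permitted when $Y\sub\Om$ has size $\lambda$; if $\lambda=d<\aleph_0$, keep only subsets of $\De_C$. By Lemma \ref{lem:perm}, $\cS$ is a box system and $\cE$ is an order-reversing family of coarse structures. For a box $S$ on $Y$ we have
\[
\De_{\langle Y\rangle}\cup\widehat E\sub(R_S\cup\widehat E)\circ R_S^{-1}\qquad\text{and}\qquad R_S\cup\widehat E\sub R_S\circ(\De_{\langle Y\rangle}\cup\widehat E).
\]
So $R_S\cup\widehat E$ is permitted if and only if $R_S$ and $\De_{\langle Y\rangle}\cup\widehat E$ both are. Applied to the image of $R_S$ under an endomorphism that fixes $Y_0$ and sends each other $y$ to $c_y$, this gives (U3). It also shows that $\tau=\tau(\cS,\cE)$ is the set of pairs in $\si$ with equal shadows.

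By Lemmas \ref{lem:fin} and \ref{lem:inf}, $\si$ and $\tau$ agree in all ranks at least $2$. If $C\ne\emptyset$ they also agree in ranks $0$ and $1$, since there the map $\ol g$ of Lemma \ref{lem:fin} permutes at most two points and fixes $*$.

Suppose $C=\emptyset$ and $\si\ne\tau$. By Lemma \ref{lem:fin} and restriction, $\id\sim g$ on some orbit $Gx$, where $xg\notin Gx$. An endomorphism can send $x$ and $xg$ to any two elements, so all homomorphisms on $Gx$ are related. Thus $\nu\sub\si$, and $\cS$ contains all boxes $(\{a\})$. By Lemma \ref{lem:fin}, $\si$ equals $\nu\circ\tau$ on $D_0$ and $\nu_N\circ\tau$ on $D_1$, where $N=N_1(\si)$. Clearly $N\cap(G\times G)$ is as in the theorem. If $N\sub G\times G$ we are in case (ii). Otherwise we are in case (iii), whose last condition follows by composing with $\ep_{\{x\}}$.
\end{proof}

\section{Technical lemmas}\label{sect:tech}

\subsection{Lemma \ref{lem:fin}}

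Put $B=\im\al$ and $B'=\im\be$. We have $\id=s\al\sim s\be=g$, and the case $m=0$ is immediate. So let $m\ge\eta$.

(i) By \eqref{eq:eta}, $g$ has rank $m$, so it is an isomorphism onto $B'$. The relation $R=R(\al g,\be)$ is permitted and contains $R(s\al g,s\be)=\De_{B'}$. We claim that $\langle b\rangle=\langle b'\rangle$ for all $(b,b')\in R$.

If not, then by symmetry we may assume $b\notin\langle b'\rangle$. So $B'$ has a basis containing $b$ whose other elements generate a subalgebra containing $b'$. Let $\psi$ send $b$ to $b'$ and fix those other elements. Then $R(\id,\psi)\sub R$, so $\id\sim\psi$ on $B'$. But $\psi$ has rank $m-1$, contrary to \eqref{eq:eta}.

In the unary type the claim says that $\ol{\al g}=\ol\be$. In the affine type it says that $b'-b\in W$. In the linear type we reach the same conclusion by applying it to $(0,b'-b)\in R$.

(ii) Suppose $\ol B\ne\ol{B'}$. Then some endomorphism $\ga$ has a shadow that is injective on $\ol{B'}$ but not on $\ol B$. Indeed, we may kill a vector of $\ol B\sm\ol{B'}$, or in the unary type move a point of $\ol B\sm\ol{B'}$ to another point of $\ol B$, which exists as $m\ge1$. Now $\al\ga\sim\be\ga$ contradicts \eqref{eq:eta}.

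(iii) Apply (ii) to the restrictions of $\id\sim g$ to the subalgebras of $B$ of rank $m-1\ge\eta$. In the linear and affine types, $\ol g$ preserves every hyperplane of $\ol B$, and hence every line. As $m\ge2$, it is a scalar. In the unary type, $\ol g$ preserves the complement of each point other than $*$, so it is the identity. Now use (i). \qed

\subsection{Lemma \ref{lem:inf}}

Write $a=\ol\al$ and $b=\ol\be$. Suppose $B$ is a subalgebra, and $s\colon\ol B\to\ol A$ and $t\colon\ol A\to\ol B$ are shadows of homomorphisms $s',t'$, with $sat=\id$. Then $\phi=s'\al t'$ is an automorphism of $B$, and $\id\sim s'\be t'\phi^{-1}$. Hence
\begin{equation}\label{eq:lift}
\id\sim\psi\ \text{ for an endomorphism $\psi$ of $B$ with }\ \ol\psi=sbt.
\end{equation}

\step{Linear and affine types.}
Choose a maximal family $(u_i)_{i\in I}$ in $\ol A$ such that all the vectors $u_ia$ and $u_ib$ together are linearly independent, and let $U$ be their span. Note that $|I|\le\ka$. Let $\ol B$ be spanned by the $u_ia$, let $s$ send $u_ia$ to $u_i$, and let $t$ be a projection onto $\ol B$ killing every $u_ib$. Then $sbt=0$, so \eqref{eq:lift} and \eqref{eq:eta} force $|I|<\ka$.

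Let $a',b'$ be the composites of $a,b$ with the quotient map $\ol A\to\ol A/U$. Both have rank $\ka$. By maximality, $ua'$ and $ub'$ are dependent for every $u$, so $ub'=c_u(ua')$ whenever $u\notin\ker a'$. If $ua'$ and $va'$ are independent, then $c_u=c_{u+v}=c_v$. Since $a'$ has rank at least $2$, it follows that $c_u$ is a constant $c$. The vectors outside $\ker a'$ generate $\ol A$ additively, so $ub'=c(ua')$ for all $u$. As $b'$ is linear and non-zero, $c\in\Lambda$.

Now choose $\ka$ vectors $v_j$ such that the $v_ja$ are independent modulo $U$. Enlarge $\ol B$ by the $v_ja$, extend $s$ by $v_ja\mapsto v_j$, and let $t$ again be a projection onto $\ol B$ killing every $u_ib$. Then $sbt$ kills each $u_ia$, and sends $v_ja$ to $c(v_ja)$ plus a combination of the $u_ia$. So its image has dimension $\ka$ and codimension $|I|$ in $\ol B$. By \eqref{eq:lift} and Lemma \ref{lem:absorb}(ii), $\si$ absorbs $(\ka,|I|)$, whence $|I|<\Psi(\ka)$.

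As $\Psi(\ka)$ is $1$ or infinite, $U\sub\ol{F_Z}$ for some $Z$ with $|Z|<\Psi(\ka)$. Then $\ol{\be\ep_Z}=c\,\ol{\al\ep_Z}$.

\step{Unary type.}
Let $J_a=\{ua:ua\ne ub\}\sm\{*\}$ and $J_b=\{ub:ua\ne ub\}\sm\{*\}$. If both are empty then $a=b$. So by symmetry assume that $J_a\ne\emptyset$ and $|J_a|\ge|J_b|$.

Choose a section $s$ of $a$, fixing $*$, such that $f=sb$ moves every point of $J_a$. It fixes every point of $J'=(\im a)\sm J_a$. Consider the graph on $J_a$ joining $y$ to $yf$ whenever $yf\in J_a$. Each finite subgraph has at most as many edges as vertices, so the graph is $3$-colourable \cite{dBE}. Let $J$ be a largest colour class. Then $J\ne\emptyset$ and $Jf\cap J=\emptyset$, and $|J|=|J_a|$ if $J_a$ is infinite.

Suppose $|J|=\ka$. Let $\ol B$ be $J$, together with $*$ if present, and let $t$ fix $\ol B$ and send everything else to one point. Then $sbt$ has finite image on $\ol B$, contrary to \eqref{eq:lift} and \eqref{eq:eta}.

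Hence $|J_a|<\ka$ and $|J'|=\ka$. Now let $\ol B=J\cup J'$, and let $t$ fix $\ol B$ and send everything else into $J'$. Then $sbt$ maps $\ol B$ onto $J'$, so $\si$ absorbs $(\ka,|J|)$. Thus $1\le|J|<\Psi(\ka)$, so $\Psi(\ka)$ is infinite and $|J_a\cup J_b|<\Psi(\ka)$. Let $Z$ consist of the elements of $X$ whose orbits lie in $J_a\cup J_b$. Whenever $ua\ne ub$, the map $\ol{\ep_Z}$ sends both points to the shadow of $o$. So $\ol{\al\ep_Z}=\ol{\be\ep_Z}$. \qed

\medskip
This completes the proofs of Theorems \ref{thm:main}, \ref{thm:lin} and \ref{thm:un}.

\section{Vector spaces and their congruence lattices}\label{sect:V}

Take $A=V$ linear with $W=0$. Then every $\equiv_\ka$ is equality, $h_c$ is multiplication by $c$, and $D_0=\{0\}$. Moreover, if $\xi$ is $1$ or infinite, then $(\be-c\al)\ep_Z=0$ for some $Z$ with $|Z|<\xi$ if and only if $\rank(\be-c\al)<\xi$. So Theorems \ref{thm:main} and \ref{thm:lin} and Proposition \ref{prop:sat} give the following, in which type (CT0) appears as $n=1$.

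\begin{thm}\label{thm:V}
Let $V$ be a vector space of dimension $\de\ge1$ over a division ring $K$, and let $\Lambda$ be the centre of $K^\times$. The non-universal congruences on the multiplicative monoid $\End(V)$ are the following, without repetition.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Choose a finite $n\in[1,\de]$, a normal subgroup $N\unlhd\GL_n(K)$, and an order-reversing family of subgroups $H_\ka\le\Lambda\cap N$ for $n<\ka\le\de$. Relate $\al$ and $\be$ if both have rank less than $n$, or $(\al,\be)\in\nu_N$, or $\al$ has rank $\ka>n$ and $\be=c\al$ with $c\in H_\ka$.
\item Choose an infinite $\eta\le\de$, an order-reversing map $\Psi\colon[\eta,\de]\to\{1\}\cup[\aleph_0,\eta]$, and an order-reversing family of subgroups $H_\ka\le\Lambda$ for $\ka\in[\eta,\de]$. Relate $\al$ and $\be$ if both have rank less than $\eta$, or both have rank $\ka\ge\eta$ and $\rank(\be-c\al)<\Psi(\ka)$ for some $c\in H_\ka$. \qed
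\end{enumerate}
\end{thm}

For finite $\de$ and commutative $K$ this is Mal'cev's theorem \cite{Malcev1953}. The congruence lattices of infinite partition and transformation monoids are distributive and well quasi-ordered \cite{ER}. For vector spaces the scalars can destroy both properties, since
\begin{equation}\label{eq:H}
H\mapsto\{(\al,c\al):\al\in\End(V),\ c\in H\}
\end{equation}
embeds the subgroup lattice of $\Lambda$ in $\Cong(\End(V))$.

\begin{thm}\label{thm:lattice}
The lattice $\Cong(\End(V))$ is modular. If $K$ is a field, it is well quasi-ordered if and only if $K$ is finite.
\end{thm}

\begin{proof}
For finite $\ka\in[1,\de]$, let $\mathcal L_\ka$ be the lattice of normal subgroups of $\GL_\ka(K)$. For infinite $\ka\le\de$, let it be the product of the chain $\{1\}\cup[\aleph_0,\de]$ with the subgroup lattice of $\Lambda$. In both cases adjoin a new top element $\top$. All these lattices are modular.

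For a congruence $\si$, write $\eta=n$ in case (i), and $\eta=\de^+$ if $\si=\nabla$. Define $\si(\ka)\in\mathcal L_\ka$ to be $\top$ for $\ka<\eta$. For $\ka\ge\eta$ let it be $N_\ka(\si)$ or $(\Psi(\ka),H_\ka)$, according as $\ka$ is finite or infinite. We have $\si\sub\si'$ if and only if $\si(\ka)\le\si'(\ka)$ for all $\ka$: one direction follows from the definitions of the parameters in Section \ref{sect:stage2}, and the other from Theorem \ref{thm:V}.

Take two such families, with thresholds $\eta\le\eta'$. Their coordinatewise meet and join have thresholds $\eta$ and $\eta'$. In each, the scalar groups and the cardinal values are order-reversing, and the cardinal values are bounded by the threshold. A non-scalar group can occur only at the threshold. So both families come from congruences. Thus $\Cong(\End(V))$ is a sublattice of $\prod_\ka\mathcal L_\ka$, and is modular.

Let $K$ be finite, and let $\si_1,\si_2,\dots$ be congruences. Extend each $\Psi$ to $[1,\de]$ by the value $\top$ below $\eta$, and by $1$ wherever else it is undefined. The order-reversing maps between two well-ordered chains are well quasi-ordered pointwise \cite[Subsection 7.2]{ER}. So we may assume that these extensions increase weakly along the sequence, and hence so do the thresholds.

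For each $c\in K^\times$, the ranks at which $\si_i$ relates $\al$ to $c\al$ form an initial segment of $[0,\de]$. Passing to a subsequence, we may assume that these finitely many segments also increase weakly. We may further assume that the thresholds are all infinite, or finite and strictly increasing, or finite and constant with $N$ constant. In each case $\si_1(\ka)\le\si_2(\ka)$ for all $\ka$, so $\si_1\sub\si_2$.

Let $K$ be an infinite field. If $K^\times$ has an element of infinite order, it has an infinite descending chain of subgroups. Otherwise $K$ is algebraic over a finite field and has arbitrarily large finite subfields. By Zsigmondy's theorem, $K^\times$ then has subgroups of infinitely many prime orders, and these form an antichain. In either case \eqref{eq:H} shows that the lattice is not well quasi-ordered.
\end{proof}

\end{document}
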